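# The growth of a conjugacy class beyond convex cocompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgartner and Pollicott proved that an infinite conjugacy class in a convex cocompact CAT(−1) group with mixing geodesic flow grows like $Ce^{\delta T/2}$. We compute the limit $C\in(0,\infty]$ for every infinite conjugacy class in every discrete CAT(−1) group with finite mixing Bowen–Margulis–Sullivan measure. For geometrically finite groups we decide when $C$ is finite and find the growth when it is not. In rank one symmetric spaces this gives an asymptotic formula for every infinite class of every non-elementary geometrically finite group. The growth is $Ce^{\delta T/2}$ with a power saving, $CTe^{\delta T/2}$, or $Ce^{kT/2}$ for an integer $k>\delta$.

## 1. Introduction

Let $X$ be a proper CAT(−1) space, $\bar X=X\cup\partial X$, and $o\in X$. Let $\Gamma$ be a non-elementary group acting properly by isometries on $X$, with limit set $\Lambda$ and critical exponent $\delta<\infty$. Let $(\mu_x)$ be a Patterson–Sullivan density, $\mu=\mu_o$, and $m$ the associated Bowen–Margulis–Sullivan measure. We assume throughout:

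> **(H)** $m$ is finite and mixing for the geodesic flow.

For finite $m$, mixing is equivalent to non-arithmeticity of the length spectrum. The group need not be finitely generated or torsion-free.

Write $|h|=d(o,ho)$ and $N_\Gamma(t)=\#\{h\in\Gamma:|h|\le t\}$. Fix $g\in\Gamma$ whose conjugacy class $\mathcal C$ is infinite, and let $Z$ be its centraliser. We study
$$N(T)=\#\{\gamma\in\mathcal C:|\gamma|\le T\}.$$

### Previous results

The asymptotic $N(T)\sim Ce^{\delta T/2}$ was known in the following cases.

* Huber [Hu] proved it for closed hyperbolic surfaces.
* Parkkonen and Paulin [PP1] proved it for pinched negatively curved manifolds satisfying (H), when $d(x,gx)$ depends only on the distance from $x$ to the axis, fixed set or horoball of $g$. They also require finiteness of a skinning measure and of an index. For general loxodromic $g$ they obtain two-sided bounds. They give error terms in compact and arithmetic cases.
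* Kenison and Sharp [KS] and Broise-Alamichel, Parkkonen and Paulin [BPP, §13.1] treat trees, under finiteness assumptions.
* Honaryar [Ho] treats closed negatively curved manifolds, with a power saving for surfaces or under a pinching condition.
* Baumgartner and Pollicott [BP, Theorem 1.1] treat all infinite classes in convex cocompact CAT(−1) groups with mixing flow. To my knowledge this is the best result for general CAT(−1) spaces.

Other growth rates appear in related problems. Oh and Shah [OS1] found a "parabolic corank" threshold for finiteness of skinning measures in real hyperbolic space. Their Remark 1.7 states the orders of growth beyond this threshold in codimension one. Logarithmic factors for divergent geodesics are obtained in [OS2, PP2].

### New results

Let $(a|b)_x$ denote the Gromov product, and let $\operatorname{Fix}g$ be the fixed set of $g$ in $\partial X$. On $\partial X\setminus\operatorname{Fix}g$ define
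$$d\sigma(\xi)=\exp\Big(\delta\big[(\xi|g\xi)_o+(\xi|g^{-1}o)_o-\tfrac12|g|\big]\Big)\,d\mu(\xi).$$
We will see that $\sigma$ is $Z$-invariant and independent of $o$. Let $\|\sigma\|$ be the total mass of its quotient by $Z$.

**Theorem A.** *We have $0<\|\sigma\|\le\infty$ and*
$$\lim_{T\to\infty}e^{-\delta T/2}N(T)=C_g:=\frac{\|\mu\|\,\|\sigma\|}{\delta\|m\|}.$$
*If $\|\sigma\|<\infty$, the points $\gamma o$ with $\gamma\in\mathcal C$ and $|\gamma|\le T$ equidistribute in $\bar X$ towards $\mu/\|\mu\|$. If $g$ is loxodromic, then $\|\sigma\|<\infty$.*

Suppose now that $\Gamma$ is geometrically finite. Let $p_1,\dots,p_r$ represent the orbits of parabolic points, with stabilisers $P_i$. Let $b_i$ be the Busemann function that vanishes at $o$ and tends to $-\infty$ along rays to $p_i$. Put $\mathcal C_i=\mathcal C\cap P_i$ and
$$n_i(t)=\#\{\alpha\in\mathcal C_i:|\alpha|\le t\},\qquad S_i(t)=\sum_{\alpha\in\mathcal C_i,\ |\alpha|\le t}e^{-\delta|\alpha|/2},\qquad S=\sum_iS_i .$$
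We also need two functions that do not depend on $g$:
$$V_i(t)=\#\{P_ih\in P_i\backslash\Gamma:b_i(ho)\le t\},\qquad E_i(s)=\sum_{P_ih}e^{-sb_i(ho)}.$$
As recalled in §4, $V_i(t)\sim c_ie^{\delta t}$ with $0<c_i<\infty$. In particular $E_i(s)<\infty$ for $s>\delta$.

**Theorem B.** *Let $\Gamma$ be geometrically finite.*

1. *There is $C>0$ such that, for large $T$,*
$$C^{-1}\big(1+S(T-C)\big)\le e^{-\delta T/2}N(T)\le C\big(1+S(T+C)\big).$$
*Hence $C_g<\infty$ if and only if $S$ is bounded.*
2. *If $S(T)\to\infty$ and $S(T+1)\sim S(T)$, then $N(T)\sim e^{\delta T/2}\sum_ic_iS_i(T)$.*
3. *If $\lambda>\delta/2$ and $e^{-\lambda t}n_i(t)\to a_i\in[0,\infty)$, with the $a_i$ not all zero, then $N(T)\sim e^{\lambda T}\sum_ia_iE_i(2\lambda)$.*

The case $r=0$ of Theorems A and B recovers [BP, Theorem 1.1], with a geometric formula for the constant.

**Theorem C.** *Assume that the flow is exponentially mixing, in the sense (EM) of §5. Suppose that either $g$ is loxodromic, or $\Gamma$ is geometrically finite and all $n_i(t)=O(e^{\lambda t})$ for some $\lambda<\delta/2$. Then for some $\kappa>0$,*
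$$N(T)=C_ge^{\delta T/2}+O(e^{(\delta/2-\kappa)T}).$$

In symmetric spaces all the dynamical hypotheses hold automatically, and the classification is complete.

**Theorem D.** *Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space with maximal sectional curvature $-1$. Let $\Gamma<\operatorname{Isom}X$ be any non-elementary geometrically finite group, and let $\mathcal C$ be any infinite conjugacy class.*

*If some $\mathcal C_i$ is nonempty, there is an integer $k\ge0$ such that the limits $a_i=\lim e^{-kt/2}n_i(t)$ exist, are finite and are not all zero. Otherwise put $k=0$. Then, for some $\kappa>0$,*
$$N(T)=\begin{cases}C_g\,e^{\delta T/2}+O(e^{(\delta/2-\kappa)T})&\text{if }k<\delta,\\[3pt] \big(\tfrac\delta2\sum_ia_ic_i+o(1)\big)\,Te^{\delta T/2}&\text{if }k=\delta,\\[3pt] \big(\sum_ia_iE_i(k)+o(1)\big)\,e^{kT/2}&\text{if }k>\delta.\end{cases}$$
*The first case holds if $\Gamma$ is convex cocompact, if $g$ is loxodromic, or if $\Gamma$ is a lattice and $g$ has infinite order.*

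All three cases occur. Even for torsion-free real hyperbolic groups, the ratio of the growth exponent of $\mathcal C$ to $\delta$ can be arbitrarily close to $1$ (§7). So the conclusion of [BP] is false for geometrically finite groups in general.

Writing $d(x,gx)$ as twice a distance plus a boundary correction is an idea used in [Ho] and [BP]. We combine it with Roblin's equidistribution theorem instead of a coding. The main new ingredients deal with the lack of compactness modulo $Z$. They are a uniform tail bound (Proposition 3), a decomposition of the class along the cusps (Proposition 5), and a count of conjugates inside a cusp group (Proposition 7).

## 2. Preliminaries

### Geometry

The Gromov product $(a|b)_x$ and the function $\beta_a(x,y)=d(x,a)-d(y,a)$ extend continuously to $a,b\in\bar X$. The product is infinite exactly when $a=b\in\partial X$. We have
$$(a|y)_x+(a|x)_y=d(x,y),\qquad \beta_a(x,y)=d(x,y)-2(a|x)_y. \tag{1}$$
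By [NS, Theorem 5.1],
$$e^{-(a|c)_x}\le e^{-(a|b)_x}+e^{-(b|c)_x},\quad\text{and hence}\quad (a|c)_x\ge\min\{(a|b)_x,(b|c)_x\}-1. \tag{2}$$
The distance from $x$ to the geodesic joining $a$ and $b$ lies between $(a|b)_x$ and $(a|b)_x+2$.

If $y$ is the midpoint of $[x,x']$, then $(x|x')_y=0$. So one of $(a|x)_y$ and $(a|x')_y$ is at most $1$, and (1) gives
$$\tfrac12d(x,x')-2\le\max\{\beta_a(x,y),\beta_a(x',y)\}\le\tfrac12d(x,x')\qquad(a\in\bar X). \tag{3}$$

Put $\rho(a,b)=e^{-(a|b)_o}$. A function $f$ on a compact subset of $\bar X$ is called *Lipschitz* if it is continuous and $|f(a)-f(b)|\le C\rho(a,b)$. Its Lipschitz norm is $\sup|f|$ plus the best $C$. By (2), each $\rho(\cdot,b)$ is Lipschitz. Also $\rho(ha,hb)\le e^{|h|}\rho(a,b)$.

For $\alpha\in\Gamma$ set
$$u_\alpha(a)=-(a|\alpha^{-1}o)_o-(a|\alpha a)_o\le0.$$
This function is finite and Lipschitz on compact subsets of $\bar X\setminus\operatorname{Fix}\alpha$. Expanding the products gives
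$$d(x,\alpha x)=|\alpha|+2d(o,x)+2u_\alpha(x)\qquad(x\in X). \tag{4}$$

### Cutoffs

Let $Q\le\Gamma$, and let $F\subset\partial X$ be a closed $Q$-invariant set containing the limit set of $Q$. Then $Q$ acts properly on $\bar X\setminus F$.

**Lemma 1.** *For every compact $K\subset\bar X\setminus F$ there is a Lipschitz $f\ge0$, compactly supported in $\bar X\setminus F$, such that $\sum_{q\in Q}f\circ q\le1$, with equality on $QK$.*

We call $f$ a *cutoff for $(Q,K)$*.

*Proof.* The function $\rho_F(a)=\min_{\xi\in F}\rho(a,\xi)$, taken to be $1$ if $F=\emptyset$, is Lipschitz and vanishes exactly on $F$. Choose $c>0$ with $\rho_F\ge2c$ on $K$. Put $\phi=(\rho_F/c-1)_+$ and
$$f=\phi\big/\max\Big\{1,\sum_q\phi\circ q\Big\}.$$
Only finitely many $q$ contribute on the support of $\phi$, so $f$ is Lipschitz. ∎

Quotient masses are taken in the orbifold sense. If $\nu$ is invariant under a proper action of $Q$ and $Y$ is an invariant Borel set, then $\nu(Q\backslash Y)=\int_Y\chi\,d\nu$. Here $\chi\ge0$ is any Borel function with $\sum_q\chi\circ q=1$. The choice is irrelevant, because $\int f\,d\nu=\int\chi\sum_qf\circ q\,d\nu$ for every Borel $f\ge0$.

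### Measures

The measures $\mu_x$ have support $\Lambda$, and satisfy $h_*\mu_x=\mu_{hx}$ and $d\mu_x(\xi)=e^{-\delta\beta_\xi(x,y)}d\mu_y(\xi)$. There are $R,c>0$ such that
$$\mu_x\{\xi:(\xi|a)_x\le R,\ (\xi|b)_x\le R\}\ge c\qquad(x\in\Gamma o,\ a,b\in\bar X). \tag{5}$$
This is a form of Sullivan's shadow lemma. To prove it, assume $x=o$ and take three disjoint compact subsets of $\partial X$ of positive measure. For large $R$, (2) shows that each set $\{\xi:(\xi|a)_o>R\}$ meets at most one of them.

Put $\omega=1/(\delta\|m\|)$. Under (H), Roblin's theorem [Ro, Théorème 4.1.1] states that for $f,\varphi\in C(\bar X)$,
$$e^{-\delta t}\sum_{|h|\le t}f(ho)\varphi(h^{-1}o)\longrightarrow\omega\,\mu(f)\mu(\varphi). \tag{6}$$

**Lemma 2.** *If $f,\varphi\in C(\bar X)$ are nonnegative and $u:\operatorname{supp}f\to\mathbb R$ is continuous, then*
$$e^{-\delta t}\sum_{|h|+u(ho)\le t}f(ho)\varphi(h^{-1}o)\longrightarrow\omega\,\mu(fe^{-\delta u})\mu(\varphi).$$

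*Proof.* Use a finite partition of unity to write $f=\sum f_j$, with $|u-t_j|\le\varepsilon$ on $\operatorname{supp}f_j$ for constants $t_j$. Apply (6) to $f_j$ at the times $t-t_j\pm\varepsilon$. The upper and lower limits are then within a factor $e^{2\delta\varepsilon}$ of the claimed value. ∎

We use the notation
$$W(f,u;t)=\sum_{|h|+u(ho)\le t}f(ho),\qquad N(\alpha,f;T)=\sum_{h:\ |h^{-1}\alpha h|\le T}f(ho).$$
Since $|h^{-1}\alpha h|=d(ho,\alpha ho)$, identity (4) gives
$$N(\alpha,f;T)=W\big(f,u_\alpha;\tfrac12(T-|\alpha|)\big). \tag{7}$$

## 3. Proof of Theorem A

Let $\Omega=\bar X\setminus\operatorname{Fix}g$ and $\Omega_\infty=\Omega\cap\partial X$. For $z\in Z$ we have $d(zo,gzo)=|g|$. So the limit set of $Z$ lies in $\operatorname{Fix}g$, and Lemma 1 applies to $Z$ acting on $\Omega$.

For $x\in X$ and $a\in\Omega$ put
$$D(x)=d(x,gx),\qquad \tau_x(a)=D(x)-2(a|g^{-1}x)_x-2(a|ga)_x .$$
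For $a\in X$, identity (4) with base point $x$ says that $\tau_x(a)=d(a,ga)-2d(a,x)$. By continuity,
$$\tau_x(a)-\tau_y(a)=-2\beta_a(x,y),\qquad \tau_{zx}(za)=\tau_x(a)\qquad(a\in\Omega,\ z\in Z). \tag{8}$$
By definition $\sigma=e^{-\delta\tau_o/2}\mu_o$. By (8), $\sigma=e^{-\delta\tau_x/2}\mu_x$ for every $x$, and $\sigma$ is a $Z$-invariant Radon measure on $\Omega_\infty$.

If $\sigma=0$, then $g$ fixes $\Lambda$ pointwise, and so do all its conjugates. Isometries fixing three given boundary points move $o$ by a bounded amount, so $\mathcal C$ would be finite. Hence $\|\sigma\|>0$. If $g$ is loxodromic, then $\langle g\rangle$ acts cocompactly on $\Omega$, so $\|\sigma\|<\infty$.

**Lower bound.** The map $Zh\mapsto h^{-1}gh$ is a bijection from $Z\backslash\Gamma$ to $\mathcal C$. If $f$ is a cutoff for $(Z,K')$, it follows that
$$0\le N(T)-N(g,f;T)\le\#\{Zh:\ ho\notin ZK',\ D(ho)\le T\}. \tag{9}$$
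By (7) and Lemma 2,
$$e^{-\delta T/2}N(g,f;T)\longrightarrow\omega\|\mu\|\,\sigma(f). \tag{10}$$
As $K'$ exhausts $\Omega$, $\sigma(f)\to\|\sigma\|$. Thus $\liminf e^{-\delta T/2}N(T)\ge C_g$, which settles the case $\|\sigma\|=\infty$.

The upper bound needs control of the orbit points near $\operatorname{Fix}g$, where $u_g$ is unbounded.

**Proposition 3.** *There is $C_0$, independent of $g$, with the following property. For every compact $K\subset\Omega_\infty$ there is a compact set $K'$ with $K\subset K'\subset\Omega$ such that, for all $T$,*
$$\#\{Zh:\ ho\notin ZK',\ D(ho)\le T\}\le C_0+C_0\,\sigma(Z\backslash Y)\,e^{\delta T/2},\qquad Y=\Omega_\infty\setminus ZK.$$

*Proof.* Take $R,c$ from (5). For $x\in\Gamma o$ with $D(x)>2R+1$, define
$$\mathcal O(x)=\{\xi\in\partial X:(\xi|gx)_x\le R,\ (\xi|g^{-1}x)_x\le R\}.$$
Then $\mathcal O(zx)=z\mathcal O(x)$ for $z\in Z$.

*Step 1: the mass of $\mathcal O(x)$.* Let $\xi\in\mathcal O(x)$. By (1),
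$$(g\xi|gx)_x=D(x)-(\xi|g^{-1}x)_x>R+1.$$
Since $(\xi|gx)_x\le R$, inequality (2) forces $(\xi|g\xi)_x\le R+1$. Hence $\xi\in\Omega_\infty$ and
$$D(x)-4R-2\le\tau_x(\xi)\le D(x). \tag{11}$$
Using $\sigma=e^{-\delta\tau_x/2}\mu_x$ and (5), we get
$$\sigma(\mathcal O(x))\ge c\,e^{-\delta D(x)/2}. \tag{12}$$

*Step 2: $\xi$ and $D(x)$ locate $x$.* For $\xi\in\Omega_\infty$, let $v_\xi$ be the geodesic line from $g\xi$ to $\xi$. By (8) we may parametrise it by arclength so that $\tau_{v_\xi(t)}(\xi)=2t$.

If $\xi\in\mathcal O(x)$, then $d(x,v_\xi(t))\le R+3$ for some $t$. By (8) and (11), $|2t-D(x)|\le6R+8$. Therefore
$$d\big(x,v_\xi(D(x)/2)\big)\le R_1:=4R+7. \tag{13}$$

*Step 3: the set $K'$.* Put
$$K'=K\cup\{x\in\Gamma o:\ D(x)>2R+1,\ \mathcal O(x)\cap K\ne\emptyset\}.$$
For $\xi\in K$, both $(\xi|g\xi)_o$ and $\tau_o(\xi)$ are bounded, so $v_\xi(0)$ stays in a bounded set. If $\xi\in\mathcal O(x)\cap K$, then (13) gives $(x|\xi)_o\ge d(o,x)-O_K(1)$. Thus every accumulation point of $K'$ lies in $K$, and $K'$ is a compact subset of $\Omega$.

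*Step 4: counting.* For $n\in\mathbb N$, let $\Gamma_n$ be the set of $h$ such that $ho\notin ZK'$, $D(ho)>2R+1$ and $D(ho)\in(n-1,n]$. It is a union of cosets $Zh$, and $\mathcal O(ho)\subset Y$ for $h\in\Gamma_n$.

By (13), a given $\xi$ lies in $\mathcal O(ho)$ for at most $N_\Gamma(2R_1+1)$ elements $h\in\Gamma_n$. Take $\chi\ge0$ with $\sum_z\chi\circ z=1$. By (12) and the invariance of $\sigma$,
$$c\,e^{-\delta n/2}\,\#(Z\backslash\Gamma_n)\le\sum_{Zh\subset\Gamma_n}\sigma(\mathcal O(ho))=\sum_{h\in\Gamma_n}\int_{\mathcal O(ho)}\chi\,d\sigma\le N_\Gamma(2R_1+1)\,\sigma(Z\backslash Y).$$
Now sum the resulting bounds for $\#(Z\backslash\Gamma_n)$ over $n\le T+1$. The remaining cosets have $D(ho)\le2R+1$, and there are at most $N_\Gamma(2R+1)$ of them. ∎

**Upper bound.** Suppose $\|\sigma\|<\infty$. Choose $K$ with $\sigma(Z\backslash Y)<\varepsilon$, and a cutoff $f$ for $(Z,K')$. Then $\|\sigma\|-\varepsilon\le\sigma(f)\le\|\sigma\|$. By (9), (10) and Proposition 3,
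$$\limsup e^{-\delta T/2}N(T)\le C_g+C_0\varepsilon.$$

**Equidistribution.** Keep this $f$, and let $\varphi\ge0$ be continuous on $\bar X$. For $ho\in\operatorname{supp}f$,
$$(h^{-1}gho\,|\,h^{-1}o)_o=|h|-(gho|ho)_o=|h|-O(1).$$
So $\varphi(h^{-1}gho)-\varphi(h^{-1}o)\to0$ as $|h|\to\infty$ with $ho\in\operatorname{supp}f$. Lemma 2 gives
$$e^{-\delta T/2}\sum_{|h^{-1}gh|\le T}f(ho)\varphi(h^{-1}gho)\longrightarrow\omega\,\sigma(f)\mu(\varphi).$$
The sum differs from $\sum_{\gamma\in\mathcal C,\,|\gamma|\le T}\varphi(\gamma o)$ by at most $C_0(1+\varepsilon e^{\delta T/2})\sup\varphi$. Letting $\varepsilon\to0$ proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\Gamma$ be geometrically finite. We have $b_i(x)=\beta_{p_i}(x,o)=d(o,x)-2(x|p_i)_o$. Put $H_i(s)=\{b_i<-s\}$. We use the standard description of the cusps ([Bo, §6], [Ro, §1F]):

* $P_i$ preserves $b_i$, has limit set $\{p_i\}$, and acts cocompactly on $\Lambda\setminus\{p_i\}$.
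* For some $s_0>0$, the horoballs $h^{-1}H_i(s_0)$, indexed by $i$ and $P_ih$, are pairwise disjoint and miss $\Gamma o$.
* For each $s\ge s_0$, the points of segments $[ho,h'o]$ outside $\bigcup_i\Gamma H_i(s)$ lie within a bounded distance of $\Gamma o$.

Each coset $P_ih$ has a representative with $(ho|p_i)_o$ uniformly bounded. To see this, fix distinct $\eta_1,\eta_2\in\Lambda$. By (2), one of the points $\xi=h\eta_j$ has $(\xi|p_i)_{ho}=O(1)$. Choose the representative so that $\xi$ lies in a fixed compact subset of $\Lambda\setminus\{p_i\}$. By (2), either $(ho|p_i)_o=O(1)$ or $(ho|\xi)_o=O(1)$. In the second case,
$$(\xi|o)_{ho}=|h|-O(1),\qquad (p_i|o)_{ho}=\tfrac12(|h|+b_i(ho))\ge\tfrac12(|h|-s_0),$$
so (2) bounds $|h|$ itself.

Lemma 1 therefore gives a cutoff $f_i$ for $P_i$, with compact support $K_i\subset\bar X\setminus\{p_i\}$, such that $\sum_{q\in P_i}f_i\circ q=1$ on $\Gamma o\cup(\Lambda\setminus\{p_i\})$. By Lemma 2,
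$$V_i(t)=W\big(f_i,-2(\cdot|p_i)_o;t\big)\sim c_ie^{\delta t},\qquad c_i=\omega\|\mu\|\int f_i(\xi)e^{2\delta(\xi|p_i)_o}d\mu(\xi)\in(0,\infty). \tag{14}$$
Also $V_i(0)\ge1$, and $V_i(t)=0$ for $t<-s_0$.

**Lemma 4.** *Let $K\subset\bar X\setminus\{p_i\}$ be compact. As $\alpha\to\infty$ in $P_i$, $u_\alpha\to-2(\cdot|p_i)_o$ uniformly on $K$. For all large $|\alpha|$, the Lipschitz norms of $u_\alpha|_K$ are uniformly bounded.*

*Proof.* We have $\alpha^{\pm1}o\to p_i$, so $(a|\alpha^{-1}o)_o\to(a|p_i)_o$ uniformly on $K$. Consider the identity
$$(\alpha a|\alpha a')_o=(a|a')_o+|\alpha|-(a|\alpha^{-1}o)_o-(a'|\alpha^{-1}o)_o .$$
Taking $a'=o$ shows that $\alpha a\to p_i$ uniformly on $K$. This proves the first claim.

The identity also shows that $\rho(\alpha a,\alpha a')\le\rho(a,a')$ on $K$ for large $|\alpha|$. By (2), the functions $\rho(a,\alpha^{-1}o)$ and $\rho(a,\alpha a)$ then have Lipschitz constants at most $2$ on $K$. They are uniformly bounded away from zero, and $u_\alpha$ is the sum of their logarithms. ∎

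Write $\mathcal C_i^L=\{\alpha\in\mathcal C_i:|\alpha|>L\}$.

**Proposition 5.** *For every sufficiently large $L$ there is a Lipschitz $f_0\ge0$, compactly supported in $\Omega$, such that for all $T$,*
$$N(T)=N(g,f_0;T)+\sum_{i=1}^r\sum_{\alpha\in\mathcal C_i^L}N(\alpha,f_i;T). \tag{15}$$

*Proof.* For $\gamma\in\mathcal C$, let $y_\gamma$ be the midpoint of $[o,\gamma o]$, and put
$$w(\gamma)=\sum_i\ \sum_{h:\ h\gamma h^{-1}\in\mathcal C_i^L}f_i(ho).$$
The double sum in (15) equals $\sum_{\gamma\in\mathcal C,\,|\gamma|\le T}w(\gamma)$.

*Step 1: $d(y_\gamma,\gamma y_\gamma)\le|g|+6$.* Since $\gamma$ is conjugate to $g$, some $x\in X$ has $d(x,\gamma x)=|g|$. Then $d(x,\gamma^{\pm1}o)\le d(x,o)+|g|$, so
$$(x|\gamma^{\pm1}o)_o\ge\tfrac12(|\gamma|-|g|).$$
The point $\gamma^{-1}y_\gamma$ is the midpoint of $[o,\gamma^{-1}o]$. Apply (2) along the chain $y_\gamma,\ \gamma o,\ x,\ \gamma^{-1}o,\ \gamma^{-1}y_\gamma$. This gives $(y_\gamma|\gamma^{-1}y_\gamma)_o\ge\frac12(|\gamma|-|g|)-3$, which is the claim.

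*Step 2: $0\le w\le1$.* Let $\alpha\in P_i$ and $x\in K_i\cap X$, and let $y$ be the midpoint of $[x,\alpha x]$. By (3) with $a=p_i$, and by (4),
$$b_i(y)=b_i(x)-\tfrac12d(x,\alpha x)+O(1)=-\tfrac12|\alpha|-u_\alpha(x)+O(1).$$
Using $u_\alpha\le0$ and Lemma 4, we get a constant $C_1$ such that
$$b_i(y)\ge-\tfrac12|\alpha|-C_1\ \text{ for all }\alpha,\qquad b_i(y)\le-\tfrac12|\alpha|+C_1\ \text{ for large }|\alpha|. \tag{16}$$
Take $L>2s_0+2C_1$ so large that the second bound, and the Lipschitz bound of Lemma 4 on $K_i$, hold for $|\alpha|>L$.

If $(i,h)$ contributes to $w(\gamma)$, apply (16) with $x=ho$, $\alpha=h\gamma h^{-1}$ and $y=hy_\gamma$. It gives $y_\gamma\in h^{-1}H_i(s_0)$. By disjointness this determines $i$ and $P_ih$, so $w(\gamma)\le1$.

*Step 3: $w(\gamma)=1$ if $y_\gamma$ is deep in a cusp.* Fix $s>\max\{s_0+|g|+6,\ L/2+C_1\}$, and suppose $y_\gamma\in h^{-1}H_i(s)$. By Step 1, the horoballs $h^{-1}H_i(s_0)$ and $\gamma h^{-1}H_i(s_0)$ meet. Hence $h\gamma h^{-1}\in P_i$.

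This holds for every $h$ in the coset $P_ih$. When $ho\in K_i$, the first bound in (16) also gives $|h\gamma h^{-1}|>L$. Hence $w(\gamma)=1$.

*Step 4: the remaining elements come from a compact set.* Suppose $\gamma=h^{-1}gh$ and $w(\gamma)<1$. By Step 3, the midpoint $hy_\gamma$ of $[ho,gho]$ is within a bounded distance of some $h_1o$. By Step 1, $|h_1^{-1}gh_1|$ is bounded, so $h_1$ lies in one of finitely many cosets of $Z$.

After changing $h$ within $Zh$, the midpoint therefore lies in a fixed ball. Thus $ho\in ZK$, where $K=\{a\in\bar X:(a|ga)_o\le C_2\}$ for a constant $C_2$. This set is compact in $\Omega$. For a cutoff $f$ for $(Z,K)$ we obtain
$$\sum_{\gamma\in\mathcal C,\,|\gamma|\le T}(1-w(\gamma))=\sum_{|h^{-1}gh|\le T}f(ho)\Big(1-\sum_{(i,q):\ qgq^{-1}\in\mathcal C_i^L}f_i(qho)\Big). \tag{17}$$

*Step 5: only finitely many pairs $(i,q)$ contribute to (17).* For any $\alpha\in\Gamma$ and $x\in X$, inequality (3) with $a=o$ and identity (4) show that the midpoint $y$ of $[x,\alpha x]$ satisfies
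$$d(o,y)\le\tfrac12|\alpha|-u_\alpha(x)+2. \tag{18}$$
Suppose $x\in\Gamma o$, $f(x)f_i(qx)\neq0$ and $\alpha=qgq^{-1}\in\mathcal C_i^L$. Let $y$ be the midpoint of $[x,gx]$, so that $qy$ is the midpoint of $[qx,\alpha qx]$.

By (18), $d(o,y)$ is bounded. Hence $b_i(qy)\ge b_i(qo)-d(o,y)$ is bounded below, and (16) bounds $|\alpha|$. Now (18) and Lemma 4 bound $d(o,qy)$. So $|q|$ is bounded.

Finally, set $f_0=f\cdot(1-\sum f_i\circ q)_+$, summing over these finitely many pairs. Since $w\le1$, the right side of (17) is $N(g,f_0;T)$. ∎

**Proof of Theorem B.** Put
$$M(T)=\sum_i\sum_{\alpha\in\mathcal C_i}V_i\big(\tfrac12(T-|\alpha|)\big)=\sum_i\sum_{P_ih}n_i\big(T-2b_i(ho)\big).$$
Fix $\varepsilon>0$. By (7), (14) and Lemma 4, for large $L$ and $\alpha\in\mathcal C_i^L$ the number $N(\alpha,f_i;T)$ lies between the two values $V_i(\frac12(T\pm\varepsilon-|\alpha|))$. The term $N(g,f_0;T)$ is $O_L(e^{\delta T/2})$, as are the finitely many terms of $M$ with $|\alpha|\le L$. So (15) gives
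$$M(T-\varepsilon)-O_\varepsilon(e^{\delta T/2})\le N(T)\le M(T+\varepsilon)+O_\varepsilon(e^{\delta T/2}). \tag{19}$$

*Part 1.* The properties of $V_i$ give
$$C^{-1}S(T)\le e^{-\delta T/2}M(T)\le CS(T+2s_0).$$
The upper bound follows from (19). For the lower bound, combine (19) with $\liminf e^{-\delta T/2}N(T)>0$, which holds by Theorem A.

*Part 2.* Fix a large $A$. By (14), the terms of $M(T)$ with $|\alpha|\le T-A$ sum to $e^{\delta T/2}\sum_ic_iS_i(T-A)$, up to a factor that tends to $1$ as $A\to\infty$. The other terms contribute
$$O\big(e^{\delta T/2}[S(T+2s_0)-S(T-A)]\big)=o\big(e^{\delta T/2}S(T)\big).$$
Also $S_i(T+t)-S_i(T)=o(S(T))$ for each fixed $t$. Hence $M(T)\sim e^{\delta T/2}\sum_ic_iS_i(T)$. Apply (19) and let $\varepsilon\to0$.

*Part 3.* We have $n_i(t)\le Ce^{\lambda t}$ for all real $t$, and $E_i(2\lambda)<\infty$. Dominated convergence in the second formula for $M$ gives $e^{-\lambda T}M(T)\to\sum_ia_iE_i(2\lambda)$. Apply (19) and let $\varepsilon\to0$. ∎

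## 5. Proof of Theorem C

Give a geodesic line $v$ the Hopf coordinates $\xi=v(-\infty)$, $\eta=v(+\infty)$ and $s=\beta_\eta(o,v(0))$. The geodesic flow $\phi_t$ adds $t$ to $s$, and $m$ is the quotient of
$$d\tilde m=e^{2\delta(\xi|\eta)_o}\,d\mu(\xi)\,d\mu(\eta)\,ds.$$
Lipschitz norms of functions of $v$ refer to the metric $\rho(\xi,\xi')+\rho(\eta,\eta')+|s-s'|$. Exponential mixing means the following.

> **(EM)** There is $\kappa_0>0$ such that, for $t\ge0$ and Lipschitz $F_1,F_2$ supported in a compact set $\mathcal K$ of lines,
> $$\sum_{h\in\Gamma}\int F_1(v)F_2(h^{-1}\phi_tv)\,d\tilde m=\frac{\tilde m(F_1)\tilde m(F_2)}{\|m\|}+O_{\mathcal K}\big(\|F_1\|_{\rm Lip}\|F_2\|_{\rm Lip}\,e^{-\kappa_0t}\big).$$

We may assume $\kappa_0<\min\{1,\delta\}$. The next lemma is an effective form of the mixing argument of Margulis and Roblin. Compare the "adjusted counts" of [Ho].

**Lemma 6.** *Assume (EM), and let $0<\kappa\le\kappa_0/5$. Let $f\ge0$ on $\bar X$ and $u$ on $\operatorname{supp}f$ have Lipschitz norms at most $A$. Then for all real $t$,*
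$$W(f,u;t)=\omega\|\mu\|\,\mu(fe^{-\delta u})\,e^{\delta t}+O_A(e^{(\delta-\kappa)t}).$$

*Proof.* Write $W(t)=W(f,u;t)$ and $B=\omega\|\mu\|\mu(fe^{-\delta u})$. Implied constants may depend on $A$. Since $W(t)=O(e^{\delta t})$ for all real $t$, it suffices to treat large $t$.

*Test functions.* Take $R$ from (5). Let $\theta:[0,\infty]\to[0,1]$ equal $1$ on $[0,R]$, vanish on $[R+1,\infty]$, and be affine in between. The function
$$J(a)=\int\theta((\xi|a)_o)\,e^{2\delta(\xi|a)_o}\,d\mu(\xi)$$
is Lipschitz on $\bar X$ by (2), and $J\ge c$ by (5).

For $0<\varepsilon<1$, take $\psi\ge0$ supported in $[-\varepsilon,\varepsilon]$, with integral $1$ and Lipschitz norm $O(\varepsilon^{-2})$. Put $\Phi(a,s)=f(a)e^{-\delta u(a)}\psi(s+u(a))$, understood as $0$ where $f=0$. Define
$$F_1(v)=\theta((\xi|\eta)_o)\frac{\Phi(\eta,s)}{J(\eta)},\qquad F_2(v)=\theta((\xi|\eta)_o)\frac{\psi(\beta_\xi(o,v(0)))}{J(\xi)}.$$
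Here $\beta_\xi(o,v(0))=2(\xi|\eta)_o-s$. Both functions have Lipschitz norm $O(\varepsilon^{-2})$ and are supported where $d(o,v(0))=O(1)$. Their integrals are $\tilde m(F_1)=\mu(fe^{-\delta u})$ and $\tilde m(F_2)=\|\mu\|$.

*A single term.* Let $I_h$ be the term of (EM) indexed by $h$, and put $x=ho$. Then
$$F_2(h^{-1}\phi_tv)=\frac{\theta((\xi|\eta)_x)}{J(h^{-1}\xi)}\ \psi\big(|h|-2(\xi|x)_o+2(\xi|\eta)_o-s-t\big).$$
Where the integrand is nonzero, $v(0)$ is within $O(1)$ of $o$ and $v(t)$ is within $O(1)$ of $x$. So $I_h=0$ unless $|h|=t+O(1)$. For the same reason we may restrict the integral to the product region
$$(\xi|x)_o\le R',\qquad(\eta|o)_x\le R',$$
for a constant $R'\ge R+1$.

On this region, (1) gives $\rho(\eta,x)=O(e^{-t})$ and $\rho(h^{-1}\xi,h^{-1}o)=O(e^{-t})$. By (2), for $t$ larger than a constant $t_1$,
$$(\xi|\eta)_o=(\xi|x)_o+O(e^{-t}),\qquad(\xi|\eta)_x=(\eta|o)_x+O(e^{-t}).$$
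Moreover $d\mu(\eta)=e^{-\delta|h|}e^{2\delta(\eta|o)_x}d\mu_x(\eta)$. Up to an error $O(\varepsilon^{-4}e^{-t})$, the number $e^{\delta|h|}I_h$ is therefore
$$\frac{\int\theta((\xi|x)_o)e^{2\delta(\xi|x)_o}d\mu(\xi)}{J(x)}\cdot\frac{\int\theta((\eta|o)_x)e^{2\delta(\eta|o)_x}d\mu_x(\eta)}{J(h^{-1}o)}\cdot\int\Phi(x,s)\psi(|h|-s-t)\,ds .$$
Both fractions equal $1$. With $\ell(h)=|h|+u(ho)$, we get
$$I_h=f(ho)\,e^{-\delta\ell(h)}(\psi*\psi)(\ell(h)-t)+O(\varepsilon^{-4}e^{-t}e^{-\delta|h|}).$$

*Summation.* The main term also vanishes unless $|h|=t+O(1)$, and there are $O(e^{\delta t})$ such $h$. So (EM) gives, for $t\ge t_1$,
$$\sum_hf(ho)\,e^{-\delta\ell(h)}(\psi*\psi)(\ell(h)-t)=\delta B+O(\varepsilon^{-4}e^{-\kappa_0t}).$$
Multiply by $e^{\delta t}$ and integrate over $[t_1,t']$. The right side becomes $Be^{\delta t'}+O(\varepsilon^{-4}e^{(\delta-\kappa_0)t'})$. The left side lies between $e^{-2\delta\varepsilon}W(t'-2\varepsilon)-O(1)$ and $e^{2\delta\varepsilon}W(t'+2\varepsilon)$. Hence
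$$W(t)=Be^{\delta t}+O\big(\varepsilon e^{\delta t}+\varepsilon^{-4}e^{(\delta-\kappa_0)t}\big).$$
Take $\varepsilon=e^{-\kappa_0t/5}$. ∎

**Proof of Theorem C.** If $g$ is loxodromic, then $\Omega=ZK'$ for a compact $K'$. By (9), $N(T)=N(g,f;T)$ for a cutoff $f$. Apply (7) and Lemma 6.

In the geometrically finite case, choose $0<\kappa\le\kappa_0/5$ with $(\delta-\kappa)/2>\lambda$, and use (15). The first term is handled as above. By (7) and Lemmas 4 and 6,
$$N(\alpha,f_i;T)=B_\alpha e^{\delta(T-|\alpha|)/2}+O\big(e^{(\delta-\kappa)(T-|\alpha|)/2}\big)$$
uniformly in $T$ and $\alpha\in\mathcal C_i^L$, with $B_\alpha$ bounded. The series $\sum_{\alpha\in\mathcal C_i}e^{-(\delta-\kappa)|\alpha|/2}$ converges. Summing gives $N(T)=Ce^{\delta T/2}+O(e^{(\delta-\kappa)T/2})$, and $C=C_g$ by Theorem A. ∎

## 6. Proof of Theorem D

### The dynamical hypotheses

In the setting of Theorem D, $m$ is finite [CI, DOP] and the length spectrum is non-arithmetic [Ki]. So (H) holds.

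For the error term only, we use Khalil's theorem [Kh, Theorem 1.1]; see also [LP] for real hyperbolic manifolds with cusps. It states that on a non-elementary geometrically finite rank one locally symmetric space, correlations for $m$ of $F\in C_c^3$ and $F'\in C_c^2$ decay at a fixed exponential rate. The constant is $\|F\|_{C^3}$ times a quantity depending only on $\|F'\|_{C^2}$ and the injectivity radius on $\operatorname{supp}F'$.

Apply this to a torsion-free finite index subgroup of $\Gamma$ in the identity component of $\operatorname{Isom}X$, which exists by Selberg's lemma. Summing over cosets gives the estimate for $\Gamma$.

A compactly supported function that is Lipschitz in Hopf coordinates is Hölder on $T^1X$, with some fixed exponent $\vartheta>0$. Smoothing at scale $\varepsilon$ changes it uniformly by $O(\varepsilon^\vartheta)$ and gives $C^3$ norm $O(\varepsilon^{-3})$, both relative to its Lipschitz norm. Since $m$ is finite and invariant, correlations change by $O(\varepsilon^\vartheta)$. Taking $\varepsilon=e^{-ct}$ with $c>0$ small proves (EM).

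### Conjugacy classes in a cusp group

**Proposition 7.** *If $\mathcal C_i\ne\emptyset$, then $n_i(t)\sim a\,e^{k_it/2}$ for some $a>0$ and some integer $k_i\ge0$.*

*Proof.* Write $P=P_i$. The horosphere through $o$ centred at $p_i$ is a simply transitive orbit of a nilpotent group. We identify this group with its Lie algebra $\mathfrak n=\mathfrak v\oplus\mathfrak z$, with product $x\cdot y=x+y+\frac12[x,y]$. Here $\mathfrak z=[\mathfrak n,\mathfrak n]$ is central, and it is zero in the real case.

For suitably scaled Euclidean norms, the standard distance formula gives
$$d(o,xo)=2\log\|x\|+o(1)\quad(x\to\infty),\qquad\|x\|=(|x_{\mathfrak v}|^4+|x_{\mathfrak z}|^2)^{1/4}. \tag{20}$$
Each $\alpha\in P$ acts on $\mathfrak n$ by $x\mapsto b\cdot Ax$, where $A$ is an orthogonal automorphism preserving $\mathfrak v$ and $\mathfrak z$. We call $b$ its translation part. Thus $|\alpha|=d(o,bo)$.

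We use the structure theorem of Auslander and Apanasov–Xie ([AX]; see [Ap, Theorem 3.1]). After conjugation by a translation, $P$ preserves a connected subgroup $\mathfrak n_0$. Moreover, a finite index normal subgroup $P_0$ acts on $\mathfrak n_0$ as the left translations by a cocompact lattice $\Pi<\mathfrak n_0$. By (4) and Lemma 4, this conjugation changes $|\alpha|$ by $o(1)$, which does not affect the claim. Now $b\in\mathfrak n_0$ and $A\mathfrak n_0=\mathfrak n_0$ for every element of $P$.

*Step 1: reduction to one orbit.* The set $\mathcal C_i$ is a finite union of $P$-conjugacy classes. Indeed, if $g$ has infinite order, the elements of $\mathcal C_i$ have $p_i$ as their only fixed point, so any element conjugating one to another lies in $P$. If $g$ has finite order, use the fact that a virtually polycyclic group has finitely many classes of torsion elements [Se, Chapter 8].

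It therefore suffices to count one $P_0$-conjugation orbit. Restriction to $\mathfrak n_0$ has finite kernel. It maps this orbit onto a $\Pi$-conjugation orbit, with fibres of constant finite size. So fix $\alpha=(b,A)$, viewed as a map of $\mathfrak n_0$. We must count the set of translation parts
$$\mathcal B=\{\ell\cdot b\cdot(A\ell)^{-1}:\ell\in\Pi\}.$$

*Step 2: parametrising $\mathcal B$.* Let $\mathfrak c=[\mathfrak n_0,\mathfrak n_0]\subset\mathfrak z$, and let bars denote images in $\mathfrak n_0/\mathfrak c$. By Malcev's theorem $\bar\Pi$ is a lattice. It is $A$-invariant because $\alpha$ normalises $\Pi$. Put
$$\Pi_1=\{\ell\in\Pi:(1-A)\bar\ell=0\},\qquad\text{so that}\qquad\Pi/\Pi_1\cong(1-A)\bar\Pi.$$
For $\ell\in\Pi_1$, the commutator $\ell\alpha\ell^{-1}\alpha^{-1}$ lies in the central subgroup $\Pi\cap\mathfrak c$ of $\Pi$. So this commutator defines a homomorphism on $\Pi_1$, whose image is a discrete subgroup $\Delta_0\subset\mathfrak c$.

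The coset $\ell\Pi_1$ contributes the set $\ell\cdot b\cdot(A\ell)^{-1}+\Delta_0$ to $\mathcal B$. Different cosets contribute disjoint sets, since the images $\bar b+(1-A)\bar\ell$ differ.

Choose $x_1,\dots,x_s\in\Pi$ projecting to a basis of $(1-A)\bar\Pi$, and let $\Xi=\sum_j2\mathbb Zx_j$. Then $\Xi\subset\Pi$, because
$$x_1^{2m_1}\cdots x_s^{2m_s}=2\sum_j m_jx_j+2\sum_{j<l}m_jm_l[x_j,x_l]$$
and each $[x_j,x_l]$ is a group commutator in $\Pi$.

Since $A$ is semisimple, $1-A$ is injective on its own image in $\mathfrak n_0/\mathfrak c$. Hence the vectors $(1-A)x_j$ are linearly independent modulo $\mathfrak c$, and $\Xi$ maps injectively onto a finite index subgroup of $\Pi/\Pi_1$.

Thus $\mathcal B$ is a finite disjoint union of sets, each parametrised bijectively by $(x,d)\in\Xi\times\Delta_0$ as
$$x\cdot b'\cdot(Ax)^{-1}+d=b'+Y+\tfrac12[x+Ax,b']-\tfrac12[x,Ax],\qquad Y=(1-A)x+d,$$
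with $b'$ fixed. The vector $Y$ ranges over the discrete additive group $\Delta=(1-A)\Xi\oplus\Delta_0$.

The brackets depend only on $x_{\mathfrak v}$. Since $x_{\mathfrak v}\in(1-A)\mathfrak v$, it is a linear function of $Y_{\mathfrak v}=(1-A)x_{\mathfrak v}$. So each of our sets has the form
$$\{b'+Y+q(Y_{\mathfrak v}):Y\in\Delta\},$$
where $q:\mathfrak v\to\mathfrak z$ is a polynomial of degree at most two.

*Step 3: counting.* Let $U$ be the real span of $\Delta$. Put $U_2=U\cap\mathfrak z$, choose a complement $U_1$ in $U$, and set
$$k(\alpha)=\dim U_1+2\dim U_2.$$
For $\varrho\ge1$ write $Y=\varrho y_1+\varrho^2y_2$ with $y_j\in U_j$. Let $q_2$ be the quadratic part of $q$. As $\varrho\to\infty$,
$$\varrho^{-1}\|b'+Y+q(Y_{\mathfrak v})\|\longrightarrow G(y_1,y_2):=\|(y_1)_{\mathfrak v}+y_2+q_2((y_1)_{\mathfrak v})\|$$
locally uniformly in $(y_1,y_2)$.

Because $y_1\mapsto(y_1)_{\mathfrak v}$ is injective, the sets where the left side is at most $1$ are uniformly bounded. The function $G$ is continuous, vanishes only at $0$, and satisfies $G(ty_1,t^2y_2)=tG(y_1,y_2)$ for $t>0$. So $\{G\le1\}$ has finite positive volume, and $\{G=1\}$ is null.

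As $Y$ ranges over $\Delta$, the points $(y_1,y_2)$ form a lattice of covolume $\varrho^{-k(\alpha)}\operatorname{covol}\Delta$, with a fundamental domain whose diameter tends to zero. By Riemann sums,
$$\#\{Y\in\Delta:\|b'+Y+q(Y_{\mathfrak v})\|\le \varrho\}\sim\frac{\operatorname{vol}\{G\le1\}}{\operatorname{covol}\Delta}\,\varrho^{k(\alpha)}.$$
If $U=0$, the count is eventually $1$. Sum over the finitely many sets and orbits and use (20). This proves the proposition, with $k_i$ the largest of the $k(\alpha)$. ∎

In real hyperbolic space $\mathfrak z=0$, so $k(\alpha)$ is simply the rank of $1-A$ on $\mathfrak n_0$.

**Proof of Theorem D.** Let $k$ be the largest $k_i$, or $0$ if all $\mathcal C_i$ are empty. If $k<\delta$, apply Theorem C. If $k>\delta$, apply Theorem B(3) with $\lambda=k/2$. If $k=\delta$, then
$$S_i(T)=e^{-\delta T/2}n_i(T)+\frac\delta2\int_0^Te^{-\delta t/2}n_i(t)\,dt=\frac\delta2a_iT+o(T),$$
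and Theorem B(2) applies.

If $\Gamma$ is convex cocompact or $g$ is loxodromic, then $k=0<\delta$.

Finally, let $\Gamma$ be a lattice, so that $\delta=\dim\mathfrak n+\dim\mathfrak z$. If $\alpha\in\mathcal C_i$ has infinite order, the kernel of $\Pi_1\to\Delta_0$ contains a nontrivial power of $\alpha$. Additivity of Hirsch length gives
$$\dim U=\operatorname{rank}(\Pi/\Pi_1)+\operatorname{rank}\Delta_0<\dim\mathfrak n_0.$$
Hence $k(\alpha)=\dim U+\dim U_2<\delta$. ∎

## 7. Examples

**The case $k=\delta$.** Let $\Gamma=\mathrm{PSL}_2(\mathbb Z[i])$ act on $\mathbb H^3$, and let $g(z)=-z$. Then $k=\delta=2$, so $N(T)\sim CTe^T$.

**The case $k>\delta$, without torsion.** Let $n\ge3$, and identify $\partial\mathbb H^{n+1}$ with $\mathbb R^n\cup\{\infty\}$. Let $P$ be the torsion-free group generated by $\mathbb Z^n$ and
$$g(x)=(x_1+\tfrac12,-x_2,\dots,-x_n).$$
Choose a loxodromic $h$ whose fixed points lie in the interior of a fundamental domain of $P$ in $\mathbb R^n$. By Klein combination, $\Gamma_j=\langle P,h^j\rangle=P*\langle h^j\rangle$ is torsion-free and geometrically finite with one cusp for large $j$.

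The ping-pong sets in $\bar X$ can be chosen compact, disjoint and independent of $j$. So an alternating product of nontrivial elements of the two factors satisfies $|\gamma_1\cdots\gamma_l|\ge\sum_i|\gamma_i|-Cl$, with $C$ independent of $j$.

Fix $s>n/2$. The Poincaré series of $P$ converges at $s$, while $\sum_{l\ne0}e^{-s|h^{jl}|}\to0$ as $j\to\infty$. Hence the Poincaré series of $\Gamma_j$ at $s$ is dominated by a convergent geometric series for large $j$. Since $P$ has critical exponent $n/2$, it follows that $\delta(\Gamma_j)\to n/2$.

Here $k=n-1>n/2$. For large $j$, Theorem D gives
$$N(T)\sim Ce^{(n-1)T/2}.$$
The ratio of this exponent to $\delta(\Gamma_j)$ tends to $1-1/n$ as $j\to\infty$.
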